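\documentclass[12pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\asc}{asc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathfrak{S}}

\title[Rounding and Lattice Path Delta Matroids]{Rounding and the Polytopes of Lattice Path Delta Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Sanchez, Veliz, and Ying described the feasible polytopes of lattice path delta matroids by inequalities, subdivided them into the polytopes of symmetric snake paths, and triangulated each piece by unimodular simplices indexed by the permutations with a fixed ascent set. We give a short, self-contained proof of all three theorems.

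The proof uses one operation, borrowed from systematic sampling: add the same number to all partial sums of a point and round down. Every point of the cube is the average of its roundings. This fact yields the inequality description, and it also shows that the simplices meet along faces.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The lattice path matroids of Bonin, de Mier, and Noy \cite{BMN} have as their bases the lattice paths that stay inside a skew-diagram. Much of the geometry of their base polytopes can be read from the diagram. These polytopes are cut out by bounds on the partial sums of the coordinates \cite{Bid,KMR}, and they subdivide into the polytopes of the snakes contained in the diagram \cite{Bid,CRA}. The subdivision is the starting point of the recent proof that they are Ehrhart positive \cite{FMP}.

Chen, Sanchez, Veliz, and Ying \cite{CSVY} carried this picture to type $C_n$ by using paths with a reflection symmetry. The symmetric paths between two given ones are labeled by an interval $[S,T]$ in the type $C_n$ Gale order on subsets of $[n]$. These labels are the feasible sets of the \textbf{lattice path delta matroid} $\Delta[S,T]$, whose \textbf{feasible polytope} is
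\[P(\Delta[S,T])=\conv(e_A \mid S\le A\le T)\subseteq\RR^n.\]
The interval is \textbf{linked} if the two bounding paths share only their endpoints, and it is a \textbf{symmetric snake path} if no $2\times 2$ square fits between them. The results of \cite{CSVY} give unimodular triangulations of the linked polytopes, which general delta matroid polytopes need not have \cite{Val}.

Our aim is a simpler proof of the three main theorems of \cite{CSVY}, whose numbering we keep. After translating the definitions into partial sums in Section \ref{sec: paths}, we prove the first in Section \ref{sec: rounding}. Write $S_{\ge i}=S\cap\{i,\ldots,n\}$.

\begin{maintheorem}\label{main: inequalities}
For any $S\le T$, the polytope $P(\Delta[S,T])$ is the set of $x\in[0,1]^n$ with
\[|S_{\ge i}|\le x_i+\cdots+x_n\le |T_{\ge i}| \qquad\text{for all } i\in[n].\]
\end{maintheorem}

In Section \ref{sec: triangulations}, we triangulate the polytope of every linked interval directly. The second theorem is a special case.

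\begin{maintheorem}\label{main: triangulation}
The linked symmetric snake paths are the intervals $[S,S\cup\{n\}]$ with $S\subseteq[n-1]$. For each of them, $P(\Delta[S,S\cup\{n\}])$ has a unimodular triangulation with one maximal simplex for each permutation of $[n]$ whose ascent set is $S$.
\end{maintheorem}

In Section \ref{sec: subdivisions}, we obtain the third by grouping the simplices according to their ascent sets.

\begin{maintheorem}\label{main: subdivision}
If $[S,T]$ is linked, then the polytopes $P(\Delta[R,R\cup\{n\}])$ with $S\le R\le T\setminus\{n\}$ form a subdivision of $P(\Delta[S,T])$ into polytopes of linked symmetric snake paths.
\end{maintheorem}

\begin{corollary}\label{cor: volume}
If $[S,T]$ is linked, then $n!$ times the volume of $P(\Delta[S,T])$ is the number of permutations of $[n]$ whose ascent set $R$ satisfies $S\le R\le T\setminus\{n\}$.
\end{corollary}

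The original proofs use an induction through deletions and contractions, a classification of toric intervals, Stanley's triangulation theorem \cite{Sta77}, and results on intersections and faces. A quicker route is to quote general theory: total unimodularity \cite{Sch} for Theorem \ref{main: inequalities}, and then alcoved polytopes \cite{LP} or order polytopes \cite{Sta86} for the rest, as is done in type $A$ in \cite{KMR,BKV}. That route leaves the work to an integrality theorem and a triangulation theorem. We need neither, because the identity
\[t=\int_0^1\lfloor t+u\rfloor\,du\]
supplies both the integrality and the way the simplices fit together. Our proofs quote no result beyond the definitions and basic convexity.

The ingredients are classical. Rounding partial sums after a common shift is Madow's systematic sampling \cite{Mad}; see also \cite{Gri}. The same threshold rounding is used for $L$-convex sets in discrete convex analysis \cite{Mur}. The simplices, and the idea of indexing them by the order of the fractional parts of the partial sums, are Stanley's \cite{Sta77}. Our contribution is to base the whole argument on the rounding, which we have not seen applied to these polytopes.

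\section{Symmetric Lattice Paths}\label{sec: paths}

Let $n\ge1$ and $[n]=\{1,\ldots,n\}$. For $A\subseteq[n]$, let $e_A\in\RR^n$ be its indicator vector, and put $\one=e_{[n]}$. Inequalities and floors of vectors are taken coordinatewise. By convention, $y_{n+1}=0$ for every $y\in\RR^n$.

\subsection{Paths and the Gale Order}

We follow the conventions of \cite{CSVY}. A \textbf{symmetric lattice path} goes from $(0,0)$ to $(n,n)$ by unit steps east and north, and is preserved by the reflection in the line through $(0,n)$ and $(n,0)$. Its \textbf{label} is the set of $i\in[n]$ for which step $n+i$ goes east. The last $n$ steps are arbitrary and determine the path, so each subset of $[n]$ labels exactly one path. We write $p\le q$ if $p$ lies weakly below $q$.

In the \textbf{type $C_n$ Gale order}, $A\le B$ means that $|A|\le|B|$ and that, for every $k\le |A|$, the $k$th largest element of $A$ is at most the $k$th largest element of $B$.

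\subsection{Heights}

\begin{definition}
The \textbf{height vector} $h(x)\in\RR^n$ of a point $x\in\RR^n$ has coordinates $h_i(x)=x_i+\cdots+x_n$. For $A\subseteq[n]$ we write $h(A)=h(e_A)$, so that $h_i(A)=|A_{\ge i}|$.
\end{definition}

Since $x_i=h_i(x)-h_{i+1}(x)$, the linear map $h$ is an automorphism of $\ZZ^n$, and so it preserves volume. A vector $a$ is the height vector of a subset exactly when $a_i-a_{i+1}\in\{0,1\}$ for all $i\in[n]$. Note that $h(\{n\})=\one$.

\begin{lemma}\label{lem: dictionary}
Let $p$ and $q$ be symmetric lattice paths with labels $S$ and $T$.
\begin{enumerate}
\item The conditions $p\le q$, $S\le T$, and $h(S)\le h(T)$ are equivalent.
\item When they hold, $[S,T]$ is linked if and only if $h(S)+\one\le h(T)$.
\item It is a linked symmetric snake path if and only if $h(S)+\one=h(T)$, that is, if and only if $S\subseteq[n-1]$ and $T=S\cup\{n\}$.
\end{enumerate}
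\end{lemma}

\begin{proof}
The inequality $h_i(A)\ge k$ says that $A$ has a $k$th largest element and that this element is at least $i$. Hence $S\le T$ is equivalent to $h(S)\le h(T)$.

For $i\in[n]$, the path labeled $A$ crosses the line of points with coordinate sum $n+i-1$ when it has $h_i(A)$ eastward steps left. So on this line $q$ passes $h_i(T)-h_i(S)$ lattice points to the northwest of $p$. By symmetry, these $n$ lines determine the relative position of the paths, which gives (1) and (2).

As the paths move only east and north, a $2\times2$ square lies between them exactly when its northwest and southeast corners do. Such a square therefore exists if and only if $h_i(T)-h_i(S)\ge2$ for some $i$. Together with (2), this gives (3).
\end{proof}

\section{Rounding and the Hyperplane Description}\label{sec: rounding}

\subsection{The Rounding Lemma}

\begin{lemma}\label{lem: rounding}
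Let $x\in[0,1]^n$. For each $u\in[0,1)$ there is a unique set $A_u\subseteq[n]$ with $h(A_u)=\lfloor h(x)+u\one\rfloor$, and $x$ is a convex combination of the points $e_{A_u}$.
\end{lemma}

\begin{proof}
Put $a_i=\lfloor h_i(x)+u\rfloor$ for $i\in[n+1]$, so that $a_{n+1}=0$. From $h_{i+1}(x)\le h_i(x)\le h_{i+1}(x)+1$ we get $a_{i+1}\le a_i\le a_{i+1}+1$. Thus $A_u$ exists.

For real $t$, the function $u\mapsto\lfloor t+u\rfloor$ equals $\lfloor t\rfloor+1$ on a subinterval of $[0,1)$ of length $t-\lfloor t\rfloor$, and equals $\lfloor t\rfloor$ on the rest. Its average is $t$. Hence $h(x)=\int_0^1h(A_u)\,du$, and applying $h^{-1}$ gives $x=\int_0^1e_{A_u}\,du$.
\end{proof}

We call the sets $A_u$ the \textbf{roundings} of $x$.

\begin{theorem}[Theorem \ref{main: inequalities}]\label{thm: inequalities}
For any $S\le T$,
\[P(\Delta[S,T])=\{x\in[0,1]^n\mid h(S)\le h(x)\le h(T)\}.\]
\end{theorem}

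\begin{proof}
The right side is convex, and it contains $e_A$ for all $A\in[S,T]$ by Lemma \ref{lem: dictionary}. Conversely, let $x$ belong to the right side. Since $h(S)$ and $h(T)$ are integer vectors and $0\le u<1$, we have $h(S)\le\lfloor h(x)+u\one\rfloor\le h(T)$. So every rounding of $x$ lies in $[S,T]$, and $x\in P(\Delta[S,T])$ by Lemma \ref{lem: rounding}.
\end{proof}

\begin{example}\label{ex: rounding}
Let $x=(0.5,\,0.7,\,0.4)$, so $h(x)=(1.6,\,1.1,\,0.4)$. As $u$ increases, the rounding changes at $u=0.4$, $0.6$, and $0.9$, and it runs through $\{2\}$, $\{1,2\}$, $\{1,3\}$, $\{2,3\}$. This gives
\[x=0.4\,e_{\{2\}}+0.2\,e_{\{1,2\}}+0.3\,e_{\{1,3\}}+0.1\,e_{\{2,3\}}.\]
\end{example}

\subsection{Relation to the Inductive Proofs}

The arguments in \cite{Bid,CSVY} move a point away from a vertex until one coordinate becomes $0$ or $1$, and then pass to a minor. This step is delicate, since the point may leave the polytope first. A gap of this kind in \cite{Bid} was found in \cite{KMR}, where a different induction is given. The vertex in the proof of \cite[Theorem 4.2]{CSVY} also cannot be chosen as freely as stated there. For $[S,T]=[\emptyset,\{2,3\}]$ and $n=3$, the vertex $0$ sends $(\frac23,\frac23,\frac23)$ to $(1,1,1)$, which is outside the polytope. Rounding involves no choices and treats polytopes of every dimension alike.

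\section{Triangulations}\label{sec: triangulations}

A \textbf{subdivision} of a polytope $P$ is a finite collection of polytopes of the same dimension whose union is $P$, any two of which meet in a common face, possibly empty. For a full-dimensional $P\subseteq\RR^n$, it is a \textbf{unimodular triangulation} if its members are lattice simplices of volume $1/n!$.

\subsection{The Simplex of a Permutation}

For $w\in\Sym_n$, let $\asc(w)=\{i\in[n-1]\mid w(i)<w(i+1)\}$ be its ascent set. Every $R\subseteq[n-1]$ is an ascent set: cut the word $n,n-1,\ldots,1$ after each position not in $R$, and reverse each block. Let
\[\nabla_w=\{z\in[0,1]^n\mid z_i\le z_j\text{ whenever }w(i)<w(j)\}.\]
Reordering the coordinates and taking successive differences carries $\nabla_w$ to the standard simplex, so it is a lattice simplex of volume $1/n!$.

\begin{definition}
The \textbf{simplex of $w$} is
\[\sigma_w=\{x\in\RR^n\mid h(x)-h(\asc(w))\in\nabla_w\}.\]
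\end{definition}

This too is a lattice simplex of volume $1/n!$. At an interior point $x$ of $\sigma_w$, the fractional parts of $h_1(x),\ldots,h_n(x)$ are in the same relative order as $w(1),\ldots,w(n)$. Distinct permutations therefore have distinct simplices.

For any $x\in\RR^n$ and $R\subseteq[n]$, the vector $z=h(x)-h(R)$ satisfies
\begin{equation}\label{eq: differences}
z_i-z_{i+1}=\begin{cases}x_i-1&\text{if }i\in R,\\ x_i&\text{if }i\notin R.\end{cases}
\end{equation}

\begin{lemma}\label{lem: simplex}
If $x\in\sigma_w$, then $x\in[0,1]^n$, and $e_A$ is a vertex of $\sigma_w$ for every rounding $A$ of $x$.
\end{lemma}

\begin{proof}
Let $R=\asc(w)$ and $z=h(x)-h(R)\in\nabla_w$. Then $z_i-z_{i+1}$ lies in $[-1,0]$ for $i\in R$ and in $[0,1]$ for $i\in[n]\setminus R$. So $x\in[0,1]^n$ by \eqref{eq: differences}.

The map $t\mapsto\lfloor t+u\rfloor$ is weakly increasing and sends $[0,1]$ into itself. Hence $h(A_u)-h(R)=\lfloor z+u\one\rfloor$ lies in $\nabla_w$, that is, $e_{A_u}\in\sigma_w$. Being a vertex of the cube, $e_{A_u}$ is a vertex of $\sigma_w$.
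\end{proof}

\subsection{Triangulations of Linked Intervals}

\begin{theorem}\label{thm: triangulation}
If $[S,T]$ is linked, then the simplices $\sigma_w$ with $S\le\asc(w)\le T\setminus\{n\}$ form a unimodular triangulation of $P=P(\Delta[S,T])$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem: dictionary}(2), we have $n\notin S$ and $n\in T$. So the condition on $R=\asc(w)$ reads
\begin{equation}\label{eq: condition}
h(S)\le h(R)\quad\text{and}\quad h(R)+\one\le h(T).
\end{equation}

\emph{The simplices lie in $P$.} A point $x\in\sigma_w$ is in the cube by Lemma \ref{lem: simplex}, and $h(R)\le h(x)\le h(R)+\one$ by definition. So \eqref{eq: condition} and Theorem \ref{thm: inequalities} give $x\in P$. In particular $P$ has dimension $n$, since $R=S$ is an ascent set satisfying \eqref{eq: condition}.

\emph{They cover $P$.} Their union is closed, so it suffices to cover the dense set of $x\in P$ for which no $h_i(x)-h_j(x)$ with $i<j\le n+1$ is an integer. Let $R=A_0$ be the rounding of $x$ at $u=0$. The coordinates of $z=h(x)-h(R)$ are the fractional parts of the heights, which are distinct and nonzero. Let $w$ be the permutation with the same relative order as $z$. Since $0<x_i<1$, equation \eqref{eq: differences} shows that $i\in R$ exactly when $z_i<z_{i+1}$. Thus $R=\asc(w)$ and $x\in\sigma_w$. Finally, $h_i(S)\le\lfloor h_i(x)\rfloor<h_i(x)\le h_i(T)$ for all $i\in[n]$, which gives \eqref{eq: condition}.

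\emph{They meet in faces.} By Lemmas \ref{lem: rounding} and \ref{lem: simplex}, every point of $\sigma_v\cap\sigma_w$ is a convex combination of common vertices of $\sigma_v$ and $\sigma_w$. So the intersection is the convex hull of the common vertices, which is a face of both simplices.
\end{proof}

Counting the simplices proves Corollary \ref{cor: volume}.

\begin{proof}[Proof of Theorem \ref{main: triangulation}]
The first assertion is Lemma \ref{lem: dictionary}(3). For $T=S\cup\{n\}$, the condition in Theorem \ref{thm: triangulation} is $\asc(w)=S$.
\end{proof}

\begin{example}
For $n=3$, the interval $[\{2\},\{2,3\}]$ consists of $\{2\}$, $\{3\}$, $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$. Its polytope is a pyramid over a rectangle, and it splits into $\sigma_{213}$ and $\sigma_{312}$. The point of Example \ref{ex: rounding} has fractional heights $(0.6,\,0.1,\,0.4)$. It therefore lies in $\sigma_{312}$, whose vertices are its four roundings.
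\end{example}

\subsection{Relation to Stanley's and Bidkhori's Triangulations}

For the linked interval $[\emptyset,[n]]$, Theorem \ref{thm: triangulation} says that the $n!$ simplices $\sigma_w$ triangulate the cube. After reversing the coordinates, this is Stanley's triangulation \cite{Sta77}, and our covering step is his computation; see \cite[Section 2.1]{LP}. Up to indexing, the triangulation in Theorem \ref{main: triangulation} is thus the one constructed in \cite{CSVY}. Lam and Postnikov identify these simplices with alcoves, so that the way they fit together comes from the affine Coxeter arrangement \cite[Section 2.3]{LP}. Here it comes from Lemma \ref{lem: rounding}.

The same lemma handles intervals that are not linked. For any $S\le T$, the roundings of a point of $P(\Delta[S,T])\cap\sigma_w$ lie in $[S,T]$ and give vertices of $\sigma_w$. This intersection is therefore a face of $\sigma_w$, and these faces triangulate $P(\Delta[S,T])$. When $|S|=|T|$, the interval is the set of bases of a lattice path matroid, and we recover the unimodular triangulations of \cite{Bid}.

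\section{Subdivisions into Snake Paths}\label{sec: subdivisions}

\subsection{Grouping by Ascent Sets}

For $R\subseteq[n-1]$, write $P_R=P(\Delta[R,R\cup\{n\}])$. By Theorem \ref{thm: inequalities},
\begin{equation}\label{eq: snake}
P_R=\{x\in[0,1]^n\mid h(R)\le h(x)\le h(R)+\one\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main: subdivision}]
Every $R\le T\setminus\{n\}$ is a subset of $[n-1]$, so $[R,R\cup\{n\}]$ is a linked symmetric snake path. By Theorem \ref{thm: triangulation}, the polytope $P_R$ is the union of the $\sigma_w$ with $\asc(w)=R$. By the same theorem, $P(\Delta[S,T])$ is then the union of the $P_R$ with $S\le R\le T\setminus\{n\}$.

Now take two such sets $R$ and $R'$. For each $i$, the unit intervals to which \eqref{eq: snake} confines $h_i(x)$ on $P_R$ and on $P_{R'}$ are equal, are disjoint, or share just an endpoint. So $P_R\cap P_{R'}$ is empty, or is obtained from either polytope by turning some of its defining inequalities into equalities. Hence it is a face of both.
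\end{proof}

\subsection{Relation to the Type \texorpdfstring{$A$}{A} Subdivision}

By \eqref{eq: snake}, the subdivision is cut out by the hyperplanes on which some height is an integer. For lattice path matroids, the subdivision into snakes goes back to Bidkhori \cite{Bid} and to Chatelain and Ram\'irez Alfons\'in \cite{CRA}. Its description by these hyperplanes is the box subdivision of Benedetti, Knauer, and Valencia-Porras \cite{BKV}.

In the coordinates $z=h(x)-h(R)$, equation \eqref{eq: differences} identifies $P_R$ with the order polytope of a fence. This is the analogue of \cite[Theorem 4.7]{KMR}. Under this identification, Theorem \ref{main: triangulation} gives the canonical triangulation of \cite{Sta86}.

\end{document}
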